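\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\PLA}{PLA}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}

\begin{document}

\title{Perturbations of PLA via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Olevskii showed that a uniformly small perturbation turns any
measurable function on the circle into the sum of an almost everywhere
convergent power series, and that no smoothness can be demanded of the
perturbation. We give a short proof of the second statement. It rests on
one application of Cauchy's theorem, and needs neither Carleson's theorem
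nor the harmonic measure of a Privalov domain. The same argument extends
to perturbations with Hadamard lacunary spectrum, confirming a conjecture
of these authors.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Power series converging almost everywhere}

A function $g$ on the circle $\T=\mathbb{R}/2\pi\Z$ belongs to the class
$\PLA$ if, for some coefficients $c_n$,
\begin{equation}\label{eq:pla}
g(t)=\sum_{n\ge0}c_ne^{int}\qquad\text{for almost every }t.
\end{equation}
By the theorems of Abel and Privalov, $g$ determines the $c_n$. Yet they
need not be its Fourier coefficients, even when $g$ is smooth \cite{KO06}.
In fact the class is so large that $\PLA+C(\T)$ is the whole space
$L^0(\T)$ of measurable functions \cite{KO07}.

The main result of \cite{KO12} is that continuity cannot be improved here
to any kind of smoothness. For a sequence $0<\omega(n)\nearrow\infty$ put
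\[
\mathcal{H}_\omega=\Big\{h\in L^2(\T):
\sum_{n\in\Z}|\widehat h(n)|^2\omega(|n|)^2<\infty\Big\},
\]
and let $A(\T)$ be the Wiener algebra of absolutely convergent Fourier
series.

\begin{thm}[Kozma and Olevskii]\label{thm:smooth}
For every $\omega$ there is an $f\in A(\T)$ which does not belong to
$\PLA+\mathcal{H}_\omega$.
\end{thm}

The proof in \cite{KO12} begins with a lower bound for the maximal partial
sum of a PLA function close to $-1$, obtained from subharmonicity and an
estimate of harmonic measure in a Privalov domain. The bound is applied to
a sequence of auxiliary functions, and Carleson's theorem is then used to
transfer it back to the original series.

Our argument is linear. We multiply $g\in\PLA\cap L^2$ by an explicit
bounded analytic function $\varphi$, and Cauchy's theorem shows that all
negative Fourier coefficients of $g\varphi$ are small. Writing out one of
these coefficients proves the theorem. The frequencies of $g$ above $-n$ do
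not contribute to $\widehat{g\varphi}(-n)$, and this is why Carleson's
theorem is no longer needed. The whole proof is contained in
\S\ref{sec:lemmas} and \S\ref{sec:smooth}. Besides Cauchy's theorem it uses
only the theorems of Abel and Fatou on radial limits.

The ingredients are classical. The contour is the sawtooth curve of Luzin
and Privalov (see \cite{K80}), and $\varphi$ is the damping factor from the
formula of Carleman, Goluzin and Krylov \cite{GK33}. The resulting estimate
is of Khinchin--Ostrowski type; see \cite{M25} for the usual route to such
estimates, through harmonic measure. The form of the counterexample $f$,
and the idea of playing one coefficient against the tail beyond it, are
taken from \cite{KO12}.

\subsection{Lacunary perturbations and Menshov spectra}

Menshov proved that every $f\in L^0(\T)$ is the sum of an almost everywhere
convergent trigonometric series. The following notion, from \cite{KO01},
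records which frequencies suffice.

\begin{defn*}
A set $\Lambda\subset\Z$ is a Menshov spectrum if every $f\in L^0(\T)$ is
the almost everywhere limit of the symmetric partial sums of some series
$\sum_{n\in\Lambda}c_ne^{int}$.
\end{defn*}

The set $\Z^+=\{0,1,2,\dots\}$ is not a Menshov spectrum, but it can be
made into one by adding negative frequencies whose consecutive ratios tend
to $1$ as slowly as we please \cite{KO01}. Call a sequence $Q=\{q_k\}$ of
positive integers \emph{lacunary} if $q_{k+1}\ge\lambda q_k$ for some
$\lambda>1$ and all $k$.

\begin{thm}\label{thm:menshov}
If $Q$ is lacunary then $\Z^+\cup(-Q)$ is not a Menshov spectrum.
\end{thm}

A single function serves for all $Q$. Let $\mathcal{L}_{-Q}$ be the space
of integrable functions with spectrum in $-Q$.

\begin{thm}\label{thm:lac}
The function $f(t)=\sum_{n\ge1}2^{-3^n}e^{-int}$ does not belong to
$\PLA+\mathcal{L}_{-Q}$ for any lacunary $Q$.
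\end{thm}

In \cite{KO12} theorem \ref{thm:menshov} is proved when
$q_{k+1}/q_k\to\infty$. A version of theorem \ref{thm:lac} is proved there
for those $Q$ whose ratios tend to infinity at a prescribed rate, with $f$
depending on the rate. The general lacunary case is left as a conjecture.

We prove both theorems in \S\ref{sec:lac}. The additional ingredient is
lemma \ref{lem:lac}. It is a quantitative form of the theorem of Douglas,
Shapiro and Shields \cite{DSS70} that an infinite lacunary series in $H^2$
is cyclic for the backward shift. Related results on pseudocontinuation of
gap series are due to J\"oricke \cite{J83} and Aleksandrov \cite{A96,A97}.
The main theorem of \cite{A96} covers lacunary spectra, but it assumes
bounded characteristic, which is not available for the series
\eqref{eq:pla}.

\section{Lemmas}\label{sec:lemmas}

Lebesgue measure $|\cdot|$ and the norm $\|\cdot\|_2$ are normalised so
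that $|\T|=1$. Bounded analytic functions in the unit disc are identified
with their boundary values. Given a closed set $E\subset\T$ with
$|E^c|\le1/(4\pi)$, put
\[
d(t)=\operatorname{dist}(t,E)\le\tfrac14,\qquad
\zeta(t)=(1-d(t))e^{it}.
\]
Then $\zeta$ is a closed Lipschitz curve, with $|\zeta'|\le2$ almost
everywhere. On $E$ we have $\zeta(t)=e^{it}$. Since $d$ attains its minimum
at every point of $E$, we also have $\zeta'(t)=ie^{it}$ almost everywhere
on $E$.

\begin{lem}\label{lem:curve}
\textup{(a)} Suppose that all the sums $S_N(t)=\sum_{n=0}^Nc_ne^{int}$ are
bounded by $K$ on $E$. Then $G(z)=\sum c_nz^n$ is analytic in the unit
disc, and $|G(r\zeta(t))|\le2K$ for all $t$ and all $0\le r<1$.

\textup{(b)} The Poisson integral $u$ of the indicator of $E^c$ satisfies
$u(\zeta(t))\ge1/(4\pi)$ for all $t\notin E$.
\end{lem}

\begin{proof}
(a) The series converges in the disc because $|c_n|\le2K$. Let
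$z=r\zeta(t)$ and let $s$ be a point of $E$ nearest to $t$. Then
$|e^{is}-z|\le d(t)+1-|z|\le2(1-|z|)$, and summation by parts gives
\[
|G(z)|=\Big|(1-ze^{-is})\sum_{N\ge0}S_N(s)(ze^{-is})^N\Big|
\le K\frac{|e^{is}-z|}{1-|z|}\le2K.
\]

(b) Let $z=\zeta(t)$ and $d=d(t)=1-|z|$. The arc $\{s:|s-t|<d\}$ lies in
$E^c$ and has measure $d/\pi$. On this arc $|e^{is}-z|\le2d$, so the
Poisson kernel $(1-|z|^2)/|e^{is}-z|^2$ is at least $1/(4d)$.
\end{proof}

\begin{lem}\label{lem:main}
Let $g\in\PLA\cap L^2$ and $0<\theta\le1$. There is a constant $C$ such
that for every $0<\eps<1$ some analytic function $\varphi$ in the unit disc
satisfies
\[
|\varphi|\le1,\qquad|\varphi(0)|\ge\eps^\theta,\qquad
|\widehat{g\varphi}(-n)|\le C\eps\quad\text{for all }n\ge1.
\]
\end{lem}

\begin{proof}
Let $S_N$ be the partial sums of \eqref{eq:pla}. They are bounded at almost
every point, so for a large enough $K$ the closed set
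$E=\{t:\sup_N|S_N(t)|\le K\}$ has $|E^c|\le\theta/(4\pi)$. Take $G$ and $u$
from lemma \ref{lem:curve}, let $W$ be an analytic function with real part
$4\pi u$, and put
\[
\varphi=\exp(W\log\eps),\qquad\text{so that}\qquad|\varphi|=\eps^{4\pi u}.
\]
Then $|\varphi|\le1$ and $|\varphi(0)|=\eps^{4\pi|E^c|}\ge\eps^\theta$. For
almost every $t\notin E$ we have
\begin{equation}\label{eq:small}
|\varphi(e^{it})|=\eps^{4\pi}\le\eps,\qquad
|(G\varphi)(\zeta(t))\,\zeta'(t)|\le4K\eps,
\end{equation}
the second inequality by lemma \ref{lem:curve}.

For $n\ge1$ and $r<1$, Cauchy's theorem gives
\[
\int_0^{2\pi}(G\varphi)(r\zeta(t))\,\zeta(t)^{n-1}\zeta'(t)\,dt=0.
\]
The integrand is bounded by $4K$. Let $r\to1$. By the theorems of Abel and
Fatou, the integrand tends to $ig(t)\varphi(e^{it})e^{int}$ almost
everywhere on $E$. Off $E$ the point $\zeta(t)$ is inside the disc and we
simply set $r=1$. Dominated convergence thus expresses
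$\int_Eg\varphi e^{int}\,dt$ as an integral over $E^c$, and we obtain
\begin{equation}\label{eq:cauchy}
\widehat{g\varphi}(-n)=\frac1{2\pi}\int_{E^c}
\Big(g(t)\varphi(e^{it})e^{int}
+i(G\varphi)(\zeta(t))\,\zeta(t)^{n-1}\zeta'(t)\Big)\,dt.
\end{equation}
By \eqref{eq:small}, this is at most $(\|g\|_2+4K)\eps$ in modulus.
\end{proof}

\section{Proof of theorem \ref{thm:smooth}}\label{sec:smooth}

Let $g\in\PLA\cap L^2$ and apply lemma \ref{lem:main} with
$\theta=\frac12$. Since
\[
\widehat{g\varphi}(-n)=\varphi(0)\widehat g(-n)
+\sum_{m>n}\widehat\varphi(m-n)\widehat g(-m)
\]
and $\|\varphi\|_2\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:key}
\sqrt\eps\,|\widehat g(-n)|\le C\eps
+\Big(\sum_{m>n}|\widehat g(-m)|^2\Big)^{1/2}
\qquad(n\ge1,\ 0<\eps<1),
\end{equation}
where $C$ depends only on $g$.

Now put $b_k=2^{-3^k}$, so that $b_{k+1}=b_k^3$. Choose positive integers
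$n_1<n_2<\dotsb$ with $\omega(n_k)\ge b_k^{-3}$, and set
\[
f(t)=\sum_{k\ge1}b_ke^{-in_kt}\in A(\T).
\]
Suppose that $g=f-h\in\PLA$ for some $h\in\mathcal{H}_\omega$. Then
$g\in L^2$. The coefficients $\widehat h(-m)$ with $m\ge n_k$ have $\ell^2$
norm $O(1/\omega(n_k))=O(b_k^3)$, and $\sum_{j>k}b_j\le2b_k^3$. Hence
\[
\widehat g(-n_k)=b_k+O(b_k^3),\qquad
\Big(\sum_{m>n_k}|\widehat g(-m)|^2\Big)^{1/2}=O(b_k^3).
\]
With $n=n_k$ and $\eps=b_k^3$, inequality \eqref{eq:key} yields
$b_k^{5/2}=O(b_k^3)$. This is false, as $b_k\to0$.\qed

\section{Proof of theorems \ref{thm:menshov} and \ref{thm:lac}}
\label{sec:lac}

This section relies on three classical facts.
\begin{enumerate}
\item[(i)] \emph{A series with lacunary spectrum has square summable
coefficients if it converges on a set of positive measure, or if it is the
Fourier series of an integrable function} \cite[\S V.6]{Z68}.
\item[(ii)] \emph{If the symmetric partial sums of $\sum c_ne^{int}$
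converge almost everywhere, then its halves $\sum_{n\ge0}$ and $\sum_{n<0}$
each converge almost everywhere} (Plessner; see \cite[\S VIII.23]{B64}).
\item[(iii)] \emph{There is an absolute constant $C$ such that
$\big\|\sup_{0\le r\le1}|p(re^{it})|\big\|_2\le C\|p\|_2$ for every
polynomial $p(z)$} (Hardy and Littlewood; see \cite[\S IV.7]{Z68}).
\end{enumerate}

Theorem \ref{thm:menshov} follows from theorem \ref{thm:lac}, by the same
reduction as in \cite{KO12}. Indeed, suppose that $f$ has an almost
everywhere convergent expansion with frequencies in $\Z^+\cup(-Q)$. By (ii)
the two halves converge separately. The sum of one is in $\PLA$, and by (i)
the sum of the other is in $\mathcal{L}_{-Q}$.

To prove theorem \ref{thm:lac} we show that the terms with $m\in Q$ can be
omitted from \eqref{eq:key}. Let $P$ denote the orthogonal projection of
$L^2$ onto the negative frequencies.

\begin{lem}\label{lem:lac}
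For every $\lambda>1$ there is a $\kappa\ge1$ with the following property.
Let $v=\sum_{k\ge1}a_ke^{-iq_kt}\in L^2$, where the $q_k$ are positive
integers with $q_{k+1}\ge\lambda q_k$. Let $\varphi$ be analytic in the
unit disc with $|\varphi|\le1$. Then
\[
|\varphi(0)|^\kappa\,\|v\|_2\le2\|P(v\varphi)\|_2.
\]
\end{lem}

\begin{proof}
We may assume that $\|v\|_2=1$ and $\varphi(0)\ne0$. Write
$x_m=\widehat\varphi(m)$, which vanishes for $m<0$. Put $q_0=0$ and
$\gamma_k=(1-1/\lambda)q_k$, and fix an integer $B\ge1$ with
$(1-1/\lambda)\lambda^B\ge1$. Then $\gamma_k\le q_k-q_{k-1}$ and
$q_k\le\gamma_{k+B}$. Define
\[
\tau_k=\Big(\sum_{j\ge k}|a_j|^2\Big)^{1/2},\qquad
M_k=\sum_{0\le m<\gamma_k}|x_m|^2,\qquad D_k=M_{k+B}-M_k.
\]
The sequence $\tau_k$ decreases from $1$ to $0$. The sequence $M_k$ is
nondecreasing, and $|x_0|^2\le M_k\le1$.

\step{1} We claim that for every $k$
\begin{equation}\label{eq:rows}
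\tau_k\sqrt{M_k}\le\|P(v\varphi)\|_2+\sum_{j>k}|a_j|\sqrt{D_j}.
\end{equation}
For $l\ge k$ let $I_l$ be the set of integers in $(q_l-\gamma_k,q_l]$. It is
contained in $(q_{l-1},q_l]$, so these sets are disjoint, and
\[
\widehat{v\varphi}(-n)=a_lx_{q_l-n}+\sum_{j>l}a_jx_{q_j-n}
\qquad(n\in I_l).
\]
Take $\ell^2$ norms over $n\in\bigcup_{l\ge k}I_l$. The first term on the
right has norm exactly $\tau_k\sqrt{M_k}$. A given $j>k$ appears in the sum
only for $1\le n\le q_{j-1}$, and then $\gamma_j\le q_j-n<\gamma_{j+B}$. Its
contribution therefore has norm at most $|a_j|\sqrt{D_j}$. The triangle
inequality gives \eqref{eq:rows}.

\step{2} Next we select a $k$ beyond which $M_j$ grows slowly. Let
$\alpha=1/(8B+1)$ and
\[
\Phi_j=\tau_j^\alpha M_jM_{j+1}\dotsm M_{j+B}.
\]
Since $\Phi_1>0$ and $\Phi_j\to0$, this sequence attains its maximum at
some index $k$. Write $\tau=\tau_k$ and $M=M_k$. We have
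\begin{equation}\label{eq:tau}
\tau^\alpha\ge\Phi_k\ge\Phi_1\ge|x_0|^{2(B+1)}.
\end{equation}
For $j>k$, monotonicity gives
$\Phi_j\ge\tau_j^\alpha M_{k+1}\dotsm M_{k+B}M_{j+B}$. As
$\Phi_j\le\Phi_k$, it follows that
\begin{equation}\label{eq:slow}
M_{j+B}\le M(\tau/\tau_j)^\alpha\qquad(j>k,\ \tau_j>0).
\end{equation}

\step{3} It remains to estimate the sum in \eqref{eq:rows} for this $k$.
Indices with $\tau_j=0$ contribute nothing and are omitted. First,
\[
\sum_{j>k}\frac{|a_j|^2}{\tau_j}
=\sum_{j>k}\frac{\tau_j^2-\tau_{j+1}^2}{\tau_j}
\le2\sum_{j>k}(\tau_j-\tau_{j+1})\le2\tau.
\]
Second, let $0<s<\tau$. The indices $j>k$ with $\tau_j>s$, if there are
any, form a finite interval $k<j\le J$. By telescoping and
\eqref{eq:slow},
\[
\sum_{k<j\le J}D_j=\sum_{l=1}^B(M_{J+l}-M_{k+l})
\le B(M_{J+B}-M)\le BM\big((\tau/s)^\alpha-1\big).
\]
Integrating in $s$ gives
\[
\sum_{j>k}\tau_jD_j\le BM\int_0^\tau\big((\tau/s)^\alpha-1\big)\,ds
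=\frac{\alpha}{1-\alpha}BM\tau=\frac{M\tau}8.
\]
By these two bounds and the Cauchy--Schwarz inequality, the sum in
\eqref{eq:rows} is at most $\frac12\tau\sqrt M$. Together with
\eqref{eq:tau} this yields
\[
2\|P(v\varphi)\|_2\ge\tau\sqrt M\ge|x_0|^\kappa,
\qquad\kappa=1+2(B+1)/\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lac}]
Let $Q$ be lacunary with ratio $\lambda$, where we may assume
$\lambda\le2$, and let $g\in\PLA\cap L^2$. Take $\kappa$ from lemma
\ref{lem:lac}. For $0<\eps<1$ let $\varphi$ be the function constructed in
lemma \ref{lem:main} with $\theta=1/(2\kappa)$. The constants below depend
only on $g$ and $\lambda$.

Let $p(z)=\sum_{n\ge1}p_nz^{n-1}$ be a polynomial. Multiply
\eqref{eq:cauchy} by $p_n$ and sum over $n$. By \eqref{eq:small} and (iii),
\[
\Big|\sum_{n\ge1}p_n\widehat{g\varphi}(-n)\Big|
\le\frac\eps{2\pi}\int_0^{2\pi}
\Big(|g(t)p(e^{it})|+4K|p(\zeta(t))|\Big)\,dt\le C\eps\|p\|_2.
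\]
Hence $\|P(g\varphi)\|_2\le C\eps$.

Fix $n\ge1$ and split $P(e^{i(n-1)t}g)=v+w$. Here $v$ collects the terms
coming from $\widehat g(-n)$ and from $\widehat g(-q)$ with $q\in Q$,
$q>n$, and $w$ collects the rest. Up to sign, the frequencies of $v$ are
$1$ and the numbers $q-n+1\ge2$. Their consecutive ratios are at least
$\lambda$, so lemma \ref{lem:lac} applies to $v$. Since $\varphi$ is
analytic, $P(v\varphi)=P(e^{i(n-1)t}g\varphi)-P(w\varphi)$, which has norm
at most $C\eps+\|w\|_2$. Also $|\varphi(0)|^\kappa\ge\sqrt\eps$ and
$\|v\|_2\ge|\widehat g(-n)|$. Therefore
\begin{equation}\label{eq:keyQ}
\sqrt\eps\,|\widehat g(-n)|\le2C\eps
+2\Big(\sum_{m>n,\ m\notin Q}|\widehat g(-m)|^2\Big)^{1/2}
\qquad(n\ge1,\ 0<\eps<1).
\end{equation}

Finally, let $f=\sum b_ne^{-int}$ with $b_n=2^{-3^n}$, and suppose that
$g=f-h\in\PLA$ for some $h\in\mathcal{L}_{-Q}$. By (i), $g\in L^2$, and
$\widehat g(-m)=b_m$ for all positive $m\notin Q$. For $n\notin Q$ and
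$\eps=b_n^3$, inequality \eqref{eq:keyQ} gives $b_n^{5/2}\le(2C+4)b_n^3$.
Since there are arbitrarily large $n\notin Q$, this is a contradiction.
\end{proof}

\begin{rem*}
Letting $\eps\to0$ in \eqref{eq:keyQ} shows that
$\PLA\cap\mathcal{L}_{-Q}=\{0\}$ for every lacunary $Q$. By (i), (ii) and
the uniqueness of the expansion \eqref{eq:pla}, a series with frequencies
in $\Z^+\cup(-Q)$ which converges to zero almost everywhere must therefore
have all its coefficients equal to zero.
\end{rem*}

\begin{thebibliography}{DSS70}

\bibitem[A96]{A96}
A.~B. Aleksandrov, \emph{Lacunary series and pseudocontinuations},
Zap. Nauchn. Sem. POMI \textbf{232} (1996), 16--32; English translation in
J. Math. Sci. \textbf{92} (1998), 3550--3559.

\bibitem[A97]{A97}
A.~B. Aleksandrov, \emph{Gap series and pseudocontinuations. An arithmetic
approach}, Algebra i Analiz \textbf{9}:1 (1997), 3--31; English translation
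in St. Petersburg Math. J. \textbf{9} (1998), 1--20.

\bibitem[B64]{B64}
N.~K. Bary, \emph{A treatise on trigonometric series}, Pergamon Press, 1964.

\bibitem[DSS70]{DSS70}
R.~G. Douglas, H.~S. Shapiro and A.~L. Shields, \emph{Cyclic vectors and
invariant subspaces for the backward shift operator}, Ann. Inst. Fourier
\textbf{20} (1970), 37--76.

\bibitem[GK33]{GK33}
G.~M. Goluzin and V.~I. Krylov, \emph{A generalized Carleman formula and its
application to analytic continuation of functions}, Mat. Sb. \textbf{40}
(1933), 144--149.

\bibitem[J83]{J83}
B.~J\"oricke, \emph{Pseudocontinuation and properties of analytic functions
on boundary sets of positive measure}, Zap. Nauchn. Sem. LOMI \textbf{126}
(1983), 88--96.

\bibitem[K80]{K80}
P.~Koosis, \emph{Introduction to $H_p$ spaces}, Cambridge University Press,
1980.

\bibitem[KO01]{KO01}
G.~Kozma and A.~Olevskii, \emph{Menshov representation spectra},
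J. Anal. Math. \textbf{84} (2001), 361--393.

\bibitem[KO06]{KO06}
G.~Kozma and A.~Olevskii, \emph{Analytic representation of functions and a
new quasi-analyticity threshold}, Ann. of Math. \textbf{164} (2006),
1033--1064.

\bibitem[KO07]{KO07}
G.~Kozma and A.~Olevskii, \emph{Is PLA large?}, Bull. London Math. Soc.
\textbf{39} (2007), 173--180.

\bibitem[KO12]{KO12}
G.~Kozma and A.~Olevskii, \emph{Perturbing PLA}, arXiv:1202.5538 (2012).

\bibitem[M25]{M25}
B.~Malman, \emph{A critical majorant for the Khinchin--Ostrowski property},
arXiv:2506.06911 (2025).

\bibitem[Z68]{Z68}
A.~Zygmund, \emph{Trigonometric series}, second edition, Cambridge
University Press, 1968.

\end{thebibliography}

\end{document}
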